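\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\allzero}{\mathbf{0}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}

\title{The covering radius of almost all \\ doubly even self-dual codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covering radius of almost all binary doubly even self-dual codes of
length $n$ is determined up to an additive constant.
In particular, these codes have covering density of order exactly $n$.
The same result is obtained for singly even self-dual codes.
\end{abstract}

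%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

One purpose of classifying self-dual codes is to learn how their basic
parameters are distributed. Complete lists are available only for small
lengths, and for larger lengths the distribution has to be found without
a list. In this paper, we do this for the covering radius.

By a code we mean a subspace of $\FF_2^n$. A code $C$ is {\em self-dual}
if it coincides with its dual $C^\perp$, and {\em doubly even} if four
divides the weight $\wt(c)$ of each $c\in C$. A self-dual code which is
not doubly even is {\em singly even}. Equivalence of codes and the group
$\Aut(C)$ refer to permutations of the coordinates. The {\em weight} of a
coset of $C$ is the least weight of its elements, and the {\em covering
radius} $R(C)$ is the largest weight of a coset. Write
$V(n,r)=\sum_{i\le r}\binom ni$. The {\em covering density} of a self-dual
code $C$ is $V(n,R(C))/2^{n/2}$, and the sphere-covering bound says that
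it is at least $1$.

Doubly even self-dual codes have been classified for lengths up to $32$
in \cite{Pless72}, \cite{PS75}, \cite{CPS}, and for length $40$ by
Betsumiya, Harada and Munemasa \cite{BHM}. At length $48$, the mass formula
already gives more than $10^{15}$ inequivalent codes. The study of their
covering radii goes back to Assmus and Pless \cite{A-P}. The computation
in \cite{BHM} revealed two phenomena at length $40$. The covering radius
is highly concentrated, being equal to $8$ for $93236$ of the $94343$
codes, and no code attains the sphere-covering bound, which is $6$.

For linear codes with no duality condition, the sphere-covering bound is
known to be correct to first order, by work of Cohen and Frankl \cite{CF},
Delsarte and Piret \cite{DP} and Blinovskii \cite{Bl} (see
\cite[Chapter~12]{CHLL}, and \cite{PZ} for a smaller family of codes).
A theorem of Alon, Dietzfelbinger, Miltersen, Petrank and Tardos
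\cite{ADMPT} gives density $O(n)$ for most linear codes. We know of no
smaller order of magnitude for any codes of rate $1/2$, linear or not.
These results say nothing about self-dual codes, which form a proportion
$2^{-n^2/8+O(n)}$ of the codes of that rate. We are also not aware of a
matching lower bound for most codes of rate $1/2$, even without the duality
condition.

Let $H$ be the binary entropy function, let $\delta=0.110027\ldots$ be the
root of $H(\delta)=1/2$ in $(0,1/2)$, and set
\[
\lambda=\frac{1-\delta}{\delta}=8.0886\ldots,\qquad
\rho(n)=\delta n+\frac32\log_\lambda n.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for $n$ divisible by eight, all but a
proportion $O(e^{-cn})$ of the inequivalent doubly even self-dual codes $C$
of length $n$ satisfy
\begin{equation}\label{eq:main}
\lfloor\rho(n)\rfloor-2\le R(C)\le\lfloor\rho(n)\rfloor+25.
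\end{equation}
The same is true if distinct codes are counted instead of equivalence
classes.
\end{theorem}

Thus the covering radius is concentrated on a bounded number of explicit
values, and its distance from the sphere-covering bound tends to infinity.
Table~\ref{Tab:S} gives the comparison. In Section~\ref{Sec:SE}, we obtain
(\ref{eq:main}) for almost all singly even self-dual codes as well.

\begin{table}[th]
\caption{Covering radii of self-dual codes of length $n$}
\label{Tab:S}
\begin{center}
{\small
\begin{tabular}{c|c|c}
\noalign{\hrule height0.8pt}
 & Radius & Density \\
\hline
Sphere-covering bound & $\delta n+\frac12\log_\lambda n+O(1)$ & $\Theta(1)$\\
Almost all codes & $\delta n+\frac32\log_\lambda n+O(1)$ & $\Theta(n)$\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

The theorem is asymptotic, and the constants in (\ref{eq:main}) have not
been optimized. We have not been able to determine the typical value
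exactly (see Remark~\ref{rem:exact}). No computer calculation is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determination of the covering radius}\label{Sec:main}

In this section, we prove Theorem~\ref{thm:main}. We first count the
uncovered cosets by a sieve, which remains accurate until the density is a
small multiple of $n$. We then remove these cosets by adjoining a bounded
number of random vectors, each of which squares the uncovered proportion.
This plan comes from the work of Schmidt \cite{Sch} and Rogers \cite{Ro} on
lattices, and the squaring step is standard for linear codes \cite{CF},
\cite{Bl}, \cite{ADMPT}.

Self-duality interferes with both steps. The vectors in a coset are not even
pairwise independent, and we deal with this by restricting the sieve to
suitable sets of vectors, in the manner of Brun. Also, no vector can be
adjoined to a self-dual code, and we deal with this by puncturing.

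%%%%%
\subsection{Preliminaries}

Throughout this section, $n=2k$ is a sufficiently large multiple of eight,
and all implied constants are absolute. Let $\cC_n$ be the set of doubly
even self-dual codes of length $n$, and let $C$ be a uniformly random
element of $\cC_n$. Set
\[
N(m)=\prod_{i=0}^{m-2}(2^i+1).
\]
Let $W$ be a doubly even code of length $n$ and dimension $w+1$ containing
the all-one vector $\allone$. By \cite{MST}, $W$ lies in exactly $N(k-w)$
members of $\cC_n$. In particular $\#\cC_n=N(k)$, and for $v\notin W$ we have
\begin{equation}\label{eq:prob}
\Pr(v\in C\mid W\subset C)=
\begin{cases}
\dfrac1{2^{k-w-2}+1}&\text{if $v\in W^\perp$ and $4\mid\wt(v)$,}\\[1.5ex]
0&\text{otherwise.}
\end{cases}
\end{equation}

The weights in a coset of $C$ have a common parity, and there are $2^{k-1}$
cosets of each parity. We define
\[
B_r=\{e\in\FF_2^n\mid \wt(e)\le r,\ \wt(e)\equiv r \pmod 2\},
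\qquad \mu_r=\frac{\#B_r}{2^{k-1}}.
\]
Let $u_r(C)$ be the proportion, among the cosets having the parity of $r$,
of those which do not meet $B_r$. If $r=\delta n+O(\log n)$, then Stirling's
formula gives
\begin{equation}\label{eq:mu}
\mu_r=(\kappa+o(1))\,n\lambda^{r-\rho(n)},\qquad
\kappa=\frac{2}{(1-\lambda^{-2})\sqrt{2\pi\delta(1-\delta)}}=2.589\ldots.
\end{equation}
Since $\lambda^4>4280$ and $\lambda^6<281000$, it follows that in this range
\begin{equation}\label{eq:range}
\mu_r\le\frac n{1600}\ \text{ if } r\le\rho(n)-4,\qquad
\mu_r\ge\frac n{110000}\ \text{ if } r\ge\rho(n)-6.
\end{equation}

\begin{lemma}\label{lem:ball}
Let $\delta n\le r\le\rho(n)$ and $\Delta=2^{k-0.03n}$. Let $y\in\FF_2^n$
satisfy $n/10\le\wt(y)\le 9n/10$.
\begin{itemize}
\item[\rm (1)] At most $\Delta$ vectors have weight less than $n/10$.
\item[\rm (2)] At most $\Delta$ vectors $e$ satisfy both $\wt(e)\le r$ and
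$\wt(e+y)\le r$.
\item[\rm (3)] We have
$\sum_{i\le r}\bigl|\sum_{\wt(e)=i}(-1)^{e\cdot y}\bigr|\le\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows from $H(1/10)<0.47$. Put $z=1/\lambda$ and $a=\wt(y)$.
Since $z^{-\delta n}(1+z)^n=2^k$, we have $z^{-r}(1+z)^n\le n^{3/2}2^k$.
The number of vectors in (2) is at most
\[
z^{-r}\sum_{e}z^{(\wt(e)+\wt(e+y))/2}
=z^{-r}(1+z)^n\Bigl(\frac{2\sqrt z}{1+z}\Bigr)^a.
\]
The inner sum in (3) is the coefficient of $X^i$ in $(1-X)^a(1+X)^{n-a}$.
With $b=\min\{a,n-a\}$, this polynomial is divisible by $(1-X^2)^b$.
Cauchy's estimate on $|X|=z$ therefore bounds the absolute value of the
coefficient by
\[
z^{-r}(1+z)^n\Bigl(\frac{1+z^2}{(1+z)^2}\Bigr)^b.
\]
The fractions in the two displays equal $2\sqrt{\delta(1-\delta)}$ and
$1-2\delta(1-\delta)$, and both are less than $0.81$. Since $a,b\ge n/10$
and $0.81^{1/10}<2^{-0.0303}$, we obtain (2) and (3).
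\end{proof}

%%%%%
\subsection{The lower bound}

The purpose of this subsection is to prove the following.

\begin{proposition}\label{prop:mom}
Let $\delta n\le r\le\rho(n)-4$ and $m\in\{1,2\}$. Then
\[
\EE\,u_r(C)^m=e^{-m\mu_r}\bigl(1+O(e^{-n/250})\bigr).
\]
\end{proposition}

Fix $r$ and $m$ as in the proposition. Choose $x_1,\ldots,x_m$ uniformly
among the vectors whose weight has the parity of $r$, independently of each
other and of $C$. Let $\Omega=\{1,\ldots,m\}\times B_r$, where we call $a$
the {\em label} of $(a,e)\in\Omega$, and consider the random set
\[
P=\{(a,e)\in\Omega\mid e\in x_a+C\}.
\]
Then $\EE\,u_r(C)^m=\Pr(P=\emptyset)$.

We say that a $j$-subset $A=\{(a_1,e_1),\ldots,(a_j,e_j)\}$ of $\Omega$ is
{\em generic} if $\wt(e_i)\ge n/10$ for every $i$, and
\[
r<\wt\Bigl(\sum_{i\in I}e_i\Bigr)<n-r
\]
for every $I\subset\{1,\ldots,j\}$ with $\#I\ge2$. The empty set is generic,
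and so is every subset of a generic set. If $A$ is generic, then each
nonempty sum of the $e_i$ has weight between $n/10$ and $9n/10$. In
particular, $e_1,\ldots,e_j,\allone$ are linearly independent. Set
\[
J=\lfloor n/100\rfloor,\qquad \varepsilon=2^{-n/100},\qquad \nu=m\mu_r.
\]

\begin{lemma}\label{lem:step}
Let $A$ be a generic set with $\#A\le J$ and $\Pr(A\subset P)>0$.
Let $g(A)$ (resp.\ $b(A)$) be the sum of $\Pr(\omega\in P\mid A\subset P)$
over all $\omega\in\Omega\setminus A$ such that $A\cup\{\omega\}$ is generic
(resp.\ not generic). Then
\[
g(A)=\nu+O(\varepsilon),\qquad b(A)=O(\varepsilon).
\]
\end{lemma}
\begin{proof}
Write $A$ as above. Let $W'$ be spanned by the vectors $e_i+e_{i'}$ with
$a_i=a_{i'}$, and put $W=W'+\langle\allone\rangle$ and $w=\dim W'\le j$.
Then $\dim W=w+1$. Suppose that $l$ labels occur in $A$. Given $C$, the event
$A\subset P$ has probability $2^{(1-k)l}$ if $W\subset C$, and probability
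zero otherwise. Hence $W$ is doubly even and, conditionally on $A\subset P$,
the code $C$ is uniform among the members of $\cC_n$ containing $W$.
All probabilities in the rest of the proof are conditional on $A\subset P$.

We claim that, for each label $a$,
\begin{equation}\label{eq:label}
\sum_{e\in B_r,\ (a,e)\notin A}\Pr((a,e)\in P)=\mu_r+O(\varepsilon),
\end{equation}
and that every term of this sum is at most $2^{j+2-k}$. If $a$ does not occur
in $A$, then $x_a$ is still uniform and independent of $C$. Each term is then
$2^{1-k}$, and the claim holds.

Otherwise, we may assume that $a=a_1$. Then $(a,e)\in P$ if and only if
$e+e_1\in C$. If $e+e_1\in W$, then $e$ or $e+\allone$ is a sum of some of
the $e_i$, an odd number of which have label $a$. Since $\wt(e)\le r$ and $A$
is generic, this forces $(a,e)\in A$. Thus (\ref{eq:prob}) applies to every
term of (\ref{eq:label}). The term is $1/(2^{k-w-2}+1)$ if $e$ belongs to
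\[
E=\{e\in B_r\mid e+e_1\in W^\perp,\ 4\mid\wt(e+e_1)\},
\]
and it is zero otherwise. The vector $e+e_1$ is always orthogonal to
$\allone$. Hence a vector $e\in B_r$ of weight $i$ lies in $E$ if and only if
\begin{equation}\label{eq:lin}
e\cdot y=e_1\cdot y\quad(y\in W'),\qquad
e\cdot e_1\equiv\frac{i+\wt(e_1)}2\pmod 2.
\end{equation}
For fixed $i$, these are $w+1$ independent affine conditions on $e$. Their
indicator function is $2^{-w-1}\sum_y\pm(-1)^{e\cdot y}$, where $y$ runs
through $W'+\langle e_1\rangle$, the signs depend only on $y$ and $i$, and
the sign for $y=\allzero$ is positive. Lemma~\ref{lem:ball}~(3) applies to
every nonzero $y$, so that
\[
\bigl|\#E-2^{-w-1}\#B_r\bigr|\le\Delta.
\]
The sum in (\ref{eq:label}) is therefore
\[
\frac{2^{k-w-2}\mu_r+O(\Delta+j)}{2^{k-w-2}+1}=\mu_r+O(2^{j-0.03n}),
\]
which proves the claim. In particular, $g(A)+b(A)=\nu+O(\varepsilon)$.

If $A\cup\{(a,e)\}$ is not generic, then either $\wt(e)<n/10$, or $e$ is
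within distance $r$ of $y$ or of $y+\allone$ for some nonempty sum $y$ of the
$e_i$. By Lemma~\ref{lem:ball}~(1) and (2), there are at most $2^{j+1}\Delta$
such vectors $e\in B_r$. Hence
$b(A)\le m2^{j+1}\Delta\cdot2^{j+2-k}=O(2^{2J-0.03n})=O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
Let $G_j$ be the number of generic $j$-subsets of $P$. Let $F_j$ be the
number of pairs $(A,\omega)$ such that $A$ is a generic $j$-subset of $P$,
$\omega\in P\setminus A$, and $A\cup\{\omega\}$ is not generic. If $\chi$ is
the indicator of the event $P=\emptyset$, then
\begin{equation}\label{eq:sieve}
\Bigl|\chi-\sum_{j<J}(-1)^jG_j\Bigr|\le G_J+\sum_{j<J}F_j.
\end{equation}
Indeed, the left-hand side is zero if $P=\emptyset$. Otherwise, fix
$\omega\in P$. Each generic subset of $P$ which has size less than $J$ and
contains $\omega$ cancels against the set obtained from it by deleting
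$\omega$. For each remaining set $A$, the set $A\cup\{\omega\}$ is either not
generic, or generic of size $J$. This gives (\ref{eq:sieve}).

Summing over the generic $j$-sets $A$ of positive probability, we have
\[
(j+1)\EE G_{j+1}=\sum_A\Pr(A\subset P)g(A),\qquad
\EE F_j=\sum_A\Pr(A\subset P)b(A).
\]
By Lemma~\ref{lem:step} and induction, there is $\eta=O(\varepsilon)$ such
that
\[
\frac{(\nu-\eta)^j}{j!}\le\EE G_j\le\frac{(\nu+\eta)^j}{j!},\qquad
\EE F_j\le\eta\,\EE G_j\qquad(0\le j\le J).
\]
Here $\nu>\eta$ by (\ref{eq:mu}). It follows that both
$\sum_{j<J}|\EE G_j-\nu^j/j!|$ and $\sum_{j<J}\EE F_j$ are
$O(\varepsilon e^\nu)$. By (\ref{eq:range}) we have $\nu\le n/800$, and hence
\[
\frac{(\nu+\eta)^J}{J!}\le\Bigl(\frac{e(\nu+\eta)}J\Bigr)^J\le2^{-J}
\le2\varepsilon.
\]
This bounds $\EE G_J$, and also the difference between $e^{-\nu}$ and
$\sum_{j<J}(-\nu)^j/j!$. Taking expectations in (\ref{eq:sieve}), we obtain
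\[
\Pr(P=\emptyset)=e^{-\nu}\bigl(1+O(\varepsilon e^{2\nu})\bigr).
\]
Finally, $\varepsilon e^{2\nu}\le2^{-n/100}e^{n/400}\le e^{-n/250}$.
\end{proof}

Proposition~\ref{prop:mom} shows that
$\EE(e^{\mu_r}u_r(C)-1)^2=O(e^{-n/250})$. By Markov's inequality,
\begin{equation}\label{eq:conc}
\Pr\bigl(|e^{\mu_r}u_r(C)-1|>e^{-n/1000}\bigr)=O(e^{-n/500})
\qquad(\delta n\le r\le\rho(n)-4).
\end{equation}
If $u_r(C)>0$, then $C$ has a coset of weight at least $r+2$. Taking
$r=\lfloor\rho(n)\rfloor-4$, we conclude that
\begin{equation}\label{eq:lower}
\Pr\bigl(R(C)<\lfloor\rho(n)\rfloor-2\bigr)=O(e^{-n/500}).
\end{equation}

%%%%%
\subsection{The upper bound}\label{subsec:up}

In this subsection, we set
\[
n'=n-32,\quad k'=k-16,\quad r=\lfloor\rho(n')\rfloor-4,\quad
a=\frac{n'}{110000},\quad K=e^{a/10}.
\]
By a {\em tuple} we mean $(D,v_1,\ldots,v_{16})$, where $D\in\cC_{n'}$ and
$v_i\in\FF_2^{n'}/D$. For a tuple, let $D_i$ be the code generated by $D$ and
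the cosets $v_1,\ldots,v_i$.

\begin{lemma}\label{lem:square}
The proportion of tuples with $R(D_{16})>r$ is at most $18/K$.
\end{lemma}
\begin{proof}
Choose a tuple uniformly. Let $U_i$ be the set of vectors at distance more
than $r$ from $D_i$, and let $\alpha_i=\#U_i/2^{n'}$. Then
$\alpha_0=(u_r(D)+u_{r-1}(D))/2$. Proposition~\ref{prop:mom} and
(\ref{eq:range}), applied to length $n'$, give $\EE\alpha_0\le2e^{-a}$.
Moreover, $U_i=U_{i-1}\cap(U_{i-1}+v_i)$, so the average of $\alpha_i$ over
$v_i$ is $\alpha_{i-1}^2$. By Markov's inequality, with probability at least
$1-18/K$ we have
\[
\alpha_0\le Ke^{-a},\qquad \alpha_i\le K\alpha_{i-1}^2\quad(1\le i\le16).
\]
In this case
\[
\alpha_{16}\le K\alpha_{16}\le(K\alpha_0)^{2^{16}}
\le\exp(-0.8\cdot2^{16}a)<e^{-0.47n'}<2^{-k'}.
\]
Since $U_{16}$ is a union of cosets of $D$, it must be empty.
\end{proof}

We now pass from tuples to codes of length $n$. By (\ref{eq:prob}), the
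probability that $C$ has a nonzero codeword supported on the last $32$
coordinates is at most $2^{34-k}$. Suppose that $C$ has no such codeword.
Let $C^*$ be the code obtained from $C$ by deleting these coordinates. Then
$\dim C^*=k$ and
\[
R(C)\le R(C^*)+32.
\]
The dual of $C^*$ is the shortened code
$C_0=\{x\in\FF_2^{n'}\mid(x,\allzero)\in C\}$, which is doubly even of
dimension $k-32$. The doubly even code $C_0+\langle\allone\rangle$ lies in
some $D\in\cC_{n'}$, and then $D\subset C_0^\perp=C^*$ has codimension $16$.
Hence we can assign to $C$ a tuple with $D_{16}=C^*$.

This tuple determines $C_0$. It therefore determines the subcode of $C$
generated by $\allone$ and the vectors $(x,\allzero)$ with $x\in C_0$, which
has dimension $k-31$. Thus each tuple is assigned to at most $N(32)$ codes.
On the other hand, $N(k)/N(k')\ge2^{16(k'-1)}$, so the total number of tuples
is
\[
N(k')2^{16k'}\le2^{16}\#\cC_n.
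\]
By Lemma~\ref{lem:square}, the number of codes under consideration with
$R(C^*)>r$ is at most $(18/K)2^{16}N(32)\#\cC_n$. Since $32\delta>3$, we have
$r\le\lfloor\rho(n)\rfloor-7$. We conclude that
\begin{equation}\label{eq:upper}
\Pr\bigl(R(C)>\lfloor\rho(n)\rfloor+25\bigr)=O(e^{-n/1100000}).
\end{equation}

%%%%%
\subsection{Inequivalent codes}

It remains to pass from distinct codes to equivalence classes. For the family
of all self-dual codes, results of the following kind are due to Oral and
Phelps \cite{OP} and Hou \cite{Hou}. The doubly even codes form an
exponentially small part of that family, so we include a proof.

\begin{lemma}\label{lem:aut}
We have $\EE\,\#\Aut(C)=1+O(2^{-n/100})$.
\end{lemma}
\begin{proof}
We bound the sum of $\Pr(\sigma\in\Aut(C))$ over all permutations
$\sigma\ne1$. Let $t$ be the rank of $\sigma-1$ on $\FF_2^n$. Then $\sigma$
has $n-t$ cycles, including its fixed points, and it is a product of $t$
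transpositions. Hence it moves at most $2t$ coordinates, and there are at most
$n^{2t}$ permutations with a given $t$.

Suppose that $t\le\sqrt n$. If $\sigma\in\Aut(C)$, then $C$ has a nonzero
codeword supported on the moved coordinates. Indeed, either
$c+\sigma c\ne\allzero$ for some $c\in C$, or the vector with support
$\{i,\sigma(i)\}$ lies in $C^\perp=C$ for every moved coordinate $i$. By
(\ref{eq:prob}), these permutations contribute at most
$\sqrt n\,(2n)^{2\sqrt n}2^{2-k}$ in total.

Suppose that $t>\sqrt n$. Starting from $W=\langle\allone\rangle$, repeat the
following test $\lfloor t/10\rfloor$ times. Choose $c$ uniformly in
$C\setminus W$. If $\sigma c\notin C$, then stop, and otherwise replace $W$ by
$W+\langle c,\sigma c\rangle$. An automorphism passes all the tests.

Before each test, $d=\dim W$ is at most $t/5$. Given the earlier choices and
outcomes, $C$ is uniform among the members of $\cC_n$ containing $W$. By
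(\ref{eq:prob}), any fixed vector is chosen as $c$ with probability at most
$2^{d+1-k}/(2^k-2^d)\le2^{d+2-n}$. The condition
$\sigma c\in W+\langle c\rangle$ means that $\sigma c\in W$ or
$(\sigma-1)c\in W$, and this holds for at most $2^{d+n-t+1}$ vectors $c$. For
any other choice of $c$, (\ref{eq:prob}) shows that $\sigma c\in C$ has
conditional probability at most $2^{d+2-k}$. As $k\ge t/2$, the test is passed
with probability at most
\[
2^{2d+3-t}+2^{d+2-k}\le2^{-t/4}.
\]
Hence these permutations contribute at most
$\sum_{t>\sqrt n}n^{2t}2^{-\lfloor t/10\rfloor t/4}=O(2^{-n/100})$.
\end{proof}

The equivalence class of $C$ has $n!/\#\Aut(C)$ elements. Thus, if
$\mathcal B\subset\cC_n$ is a union of classes, then its proportion among all
classes is
\begin{equation}\label{eq:class}
\frac{\sum_{C\in\mathcal B}\#\Aut(C)}{\sum_{C\in\cC_n}\#\Aut(C)}
\le\Pr(C\in\mathcal B)+\EE\,\#\Aut(C)-1.
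\end{equation}
Combining (\ref{eq:lower}), (\ref{eq:upper}), (\ref{eq:class}) and
Lemma~\ref{lem:aut}, we complete the proof of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some properties}

We record some further properties of long doubly even self-dual codes. Here
``almost all'' means all but an exponentially small proportion, whether codes
or equivalence classes are counted.

Let $s(n)$ be the sphere-covering bound, that is, the least $r$ with
$V(n,r)\ge2^{n/2}$. Since $V(n,r)/2^{n/2}=(\mu_r+\mu_{r-1})/2$, formula
(\ref{eq:mu}) gives
\[
s(n)=\delta n+\frac12\log_\lambda n+O(1).
\]
From (\ref{eq:mu}) and Theorem~\ref{thm:main}, we obtain the entries of
Table~\ref{Tab:S}.

\begin{proposition}
Almost all doubly even self-dual codes $C$ of length $n$ have covering density
$\Theta(n)$ and satisfy $R(C)=s(n)+\log_\lambda n+O(1)$.
\end{proposition}

The theorem also gives information about the best codes of each length.

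\begin{proposition}\label{prop:best}
The smallest covering radius of a doubly even self-dual code of length $n$ is
$\delta n+\Theta(\log n)$. For every sufficiently large $n$ divisible by
eight, there is such a code with minimum weight at least $s(n)-2$ and covering
density $O(n)$.
\end{proposition}
\begin{proof}
The smallest covering radius lies between $s(n)$ and $\rho(n)+25$. Since
$\lambda>8$, we have $V(n,s(n)-3)\le V(n,s(n)-1)/64<2^{n/2-6}$ for large $n$.
By (\ref{eq:prob}), the probability that $C$ has a nonzero codeword of weight
at most $s(n)-3$ is less than $1/16$, as in the proof of the
Gilbert--Varshamov bound in \cite{MST}. Now apply (\ref{eq:upper}).
\end{proof}

The weights of the cosets are described by (\ref{eq:conc}) to within a bounded
distance of the covering radius. Taking a union bound over $r$ and using
(\ref{eq:class}), we have the following.

\begin{proposition}\label{prop:coset}
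For almost all doubly even self-dual codes of length $n$, the number of cosets
of weight greater than $r$ is
\[
2^{n/2-1}(e^{-\mu_r}+e^{-\mu_{r-1}})\bigl(1+O(e^{-n/1000})\bigr)
\]
for every integer $r$ with $\delta n+1\le r\le\rho(n)-4$.
\end{proposition}

\begin{remark}\label{rem:exact}
If the formula in Proposition~\ref{prop:coset} remained valid for a few more
values of $r$, then the covering radius would usually be $r+2$, where $r$ is
the largest integer with $\mu_r<(n/2-1)\ln2$. For $n=40$, we have
\[
\mu_6=7.49\ldots<19\ln2<\mu_7=36.8\ldots,
\]
and the predicted value $8$ agrees with the computation in \cite{BHM}. This is
only a heuristic, since our sieve does not reach that range. We also do not
know the coefficient of $\log_\lambda n$ in the smallest covering radius in
Proposition~\ref{prop:best}, beyond the bounds $1/2$ and $3/2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singly even self-dual codes}\label{Sec:SE}

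Let $n=2k$ be any large even integer, and set
$N'(m)=\prod_{i=1}^{m-1}(2^i+1)$. A code $W$ of length $n$ and dimension $w+1$
with $\allone\in W\subset W^\perp$ lies in exactly $N'(k-w)$ self-dual codes
\cite{MST}. Hence, for a uniformly random self-dual code $C$ and $v\notin W$,
\begin{equation}\label{eq:prob2}
\Pr(v\in C\mid W\subset C)=
\begin{cases}
\dfrac1{2^{k-w-1}+1}&\text{if $v\in W^\perp$,}\\[1.5ex]
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}
There is a constant $c>0$ such that, for even $n$, all but a proportion
$O(e^{-cn})$ of the singly even self-dual codes of length $n$ satisfy
(\ref{eq:main}). This holds both for distinct codes and for equivalence
classes.
\end{theorem}
\begin{proof}
We repeat Section~\ref{Sec:main} for the family of all self-dual codes, with
self-orthogonal subcodes in place of doubly even ones, $N'$ in place of $N$,
and (\ref{eq:prob2}) in place of (\ref{eq:prob}).

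The exact value in (\ref{eq:prob}) was needed only for (\ref{eq:label}). Now
the last condition in (\ref{eq:lin}) is absent, so that
$|\#E-2^{-w}\#B_r|\le\Delta$. The sum in (\ref{eq:label}) becomes
\[
\frac{2^{k-w-1}\mu_r+O(\Delta+j)}{2^{k-w-1}+1}=\mu_r+O(\varepsilon),
\]
as before. Everywhere else, (\ref{eq:prob}) was used only through the upper
bound $2^{w+2-k}$, which also holds in (\ref{eq:prob2}). In
Subsection~\ref{subsec:up}, each tuple is now assigned to at most $N'(32)$
codes, and $N'(k)/N'(k')\ge2^{16k'}$. Thus (\ref{eq:lower}), (\ref{eq:upper}),
Lemma~\ref{lem:aut} and (\ref{eq:class}) hold for the family of all self-dual
codes.

The doubly even codes form a proportion at most $N(k)/N'(k)=2/(2^{k-1}+1)$ of
this family. By (\ref{eq:class}), they also form an exponentially small
proportion of its equivalence classes. Discarding them gives the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%  References  %%%%%%%%%%%%%%%%%%%%%%%%
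\end{document}
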